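\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ffb}{\overline{\mathfrak{f}}}
\newcommand{\fb}{\overline{f}}
\newcommand{\tb}{\overline{\theta}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\bh}{\widehat{\boldsymbol{\beta}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HF}{\widehat{\mathrm{HF}}}
\newcommand{\CF}{\widehat{\mathrm{CF}}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}

\begin{document}

\title{A short proof of the splicing formula for Heegaard Floer homology}
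\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eftekhary expressed the hat Heegaard Floer homology of a splice of two knot
complements as the homology of a cube, built from knot Floer groups and the maps
of two exact triangles. We give a short proof of his formula. The main idea is
to start from a Heegaard diagram adapted to three surgery curves, and to
assemble the meridian and the longitude out of these curves. One index identity
and some elementary linear algebra then suffice.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A basic question about Heegaard Floer homology \cite{OS-3} asks which prime
homology spheres it fails to tell apart from $S^3$. A homology sphere with an
incompressible torus is a splice of two knot complements, so the question calls
for a way to compute $\HF$ of a splice. Eftekhary \cite{Ef,Ef-cor} found a
formula whose only input is a few linear maps between knot Floer groups. It has
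been applied in \cite{Ef-tori,BE}. In this paper we give a short proof of that
formula. Coefficients are in $\F=\mathbb Z/2\mathbb Z$ throughout.

Let $K$ be an oriented null-homologous knot in a closed oriented three-manifold
$Y$. Let $(\Sigma,\al,\bh)$ be a genus $g$ Heegaard diagram for its complement,
where $\bh=\{\beta_1,\dots,\beta_{g-1}\}$. Choose oriented curves
$\lambda_\infty,\lambda_0,\lambda_1$ in $\Sigma\setminus\bh$ which represent the
meridian, the zero-framed longitude and their sum. We arrange that any two of
them cross once, inside a disk $U$ disjoint from $\al\cup\bh$. They cut $U$ into
a small triangle and six sectors (Figure~\ref{fig}, left). Going around
$\partial U$, beginning with the three outgoing ends, we meet
\begin{equation}\label{eq:order}
\lambda_0,\ S_1,\ \lambda_1,\ S_2,\ \lambda_\infty,\ S_3,\
\lambda_0,\ S_4,\ \lambda_1,\ S_5,\ \lambda_\infty,\ S_6 .
\end{equation}
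Put marked points $\bar w,u,\bar v,w,\bar u,v$ in $S_1,\dots,S_6$, in this order.

For $\bullet\in\{0,1,\infty\}$ let $\be_\bullet$ consist of $\lambda_\bullet$ and
a small Hamiltonian translate of $\bh$. Both triples $(u,v,w)$ and
$(\bar u,\bar v,\bar w)$ mark the two sides of $\lambda_\bullet$ in $U$. They
therefore give the same complex $C_\bullet$ for $(\Sigma,\al,\be_\bullet)$. Its
homology $\Hb_\bullet$ is the knot Floer homology of the core of the
$\bullet$-surgery on $K$. Counting the holomorphic triangles which avoid one
triple or the other gives two exact triangles
\begin{equation}\label{eq:triangles}
\Hb_0\xrightarrow{\ff_\infty}\Hb_1\xrightarrow{\ff_0}\Hb_\infty
\xrightarrow{\ff_1}\Hb_0
\qquad\text{and}\qquad
\Hb_0\xrightarrow{\ffb_\infty}\Hb_1\xrightarrow{\ffb_0}\Hb_\infty
\xrightarrow{\ffb_1}\Hb_0 .
\end{equation}
Choose any linear maps $\theta,\tb\colon\Hb_0\to\Hb_\infty$ such that
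\begin{equation}\label{eq:theta}
\ff_1\theta=I\ \text{ on }\Ker\ff_\infty
\qquad\text{and}\qquad
\ffb_1\tb=I\ \text{ on }\Ker\ffb_\infty .
\end{equation}
Thus $\theta$ extends the inverse of the isomorphism
$\Coker\ff_0\to\Ker\ff_\infty$ induced by $\ff_1$, and similarly for $\tb$.

Given two such knots $K_i\subset Y_i$, we mark their data by superscripts and set
$\Hb_{\star,\bullet}=\Hb^1_\star\otimes\Hb^2_\bullet$. The cube $\Q(K_1,K_2)$ is
the direct sum of a lower and an upper face,
\[
(\Hb_0^1\oplus\Hb_1^1)\otimes(\Hb_0^2\oplus\Hb_1^2)
\qquad\text{and}\qquad
(\Hb_1^1\oplus\Hb_\infty^1)\otimes(\Hb_1^2\oplus\Hb_\infty^2).
\]
Its differential is the sum of $\ffb^1_\infty\otimes I+I\otimes\ffb^2_\infty$ on
the lower face, $\ff_0^1\otimes I+I\otimes\ff_0^2$ on the upper face, the
identity from the upper copy of $\Hb_{1,1}$ to the lower one, and the seven maps
\begin{gather*}
\begin{aligned}
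\ff^1_\infty\otimes\ffb^2_0&\colon\Hb_{0,1}\to\Hb_{1,\infty},\qquad&
\ffb^1_0\otimes\ff^2_\infty&\colon\Hb_{1,0}\to\Hb_{\infty,1},\\
\ff^1_\infty\otimes\tb^2&\colon\Hb_{0,0}\to\Hb_{1,\infty},&
\tb^1\otimes\ff^2_\infty&\colon\Hb_{0,0}\to\Hb_{\infty,1},\\
\theta^1\otimes\ffb^2_0&\colon\Hb_{0,1}\to\Hb_{\infty,\infty},&
\ffb^1_0\otimes\theta^2&\colon\Hb_{1,0}\to\Hb_{\infty,\infty},
\end{aligned}\\
\ffb^1_0\ff^1_\infty\otimes\ffb^2_0\ff^2_\infty
+\theta^1\otimes\tb^2+\tb^1\otimes\theta^2\colon\Hb_{0,0}\to\Hb_{\infty,\infty}.
\end{gather*}
The splice $Y(K_1,K_2)$ is obtained by gluing the two complements so that the
oriented meridian of each knot is matched with the oriented longitude of the
other.

\begin{thm}[{Eftekhary \cite[Theorem 1.1]{Ef}}]\label{thm:main}
For every choice of $\theta^i$ and $\tb^i$ satisfying \eqref{eq:theta},
\[
\HF\big(Y(K_1,K_2);\F\big)\cong H_*\big(\Q(K_1,K_2)\big).
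\]
\end{thm}

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\small]
\draw[dotted] (0,0) circle (1.6);
\draw[->] (150:2.1)--(-30:2.1) node[right]{$\lambda_0$};
\draw[->] (-2.1,-.2)--(2.1,-.2) node[right]{$\lambda_1$};
\draw[->] (210:2.1)--(30:2.1) node[right]{$\lambda_\infty$};
\node at (1.25,-.43){$S_1$}; \node at (1.2,.2){$S_2$}; \node at (0,.9){$S_3$};
\node at (-1.2,.2){$S_4$}; \node at (-1.25,-.43){$S_5$}; \node at (0,-.9){$S_6$};
\begin{scope}[xshift=6cm]
\draw[dotted] (0,0) circle (1.6);
\filldraw[fill=black!12] (-50:1.6) arc (-50:50:1.6) to[bend right=35] (-50:1.6);
\draw (-30:1.6) node[left]{$1$} -- (-30:2.1) node[right]{$\lambda_0$};
\draw (1.59,-.2) node[left]{$2$} -- (2.1,-.2) node[right]{$\lambda_1'$};
\draw (1.59,.2) node[left]{$3$} -- (2.1,.2) node[right]{$\lambda_1''$};
\draw (30:1.6) node[left]{$4$} -- (30:2.1) node[right]{$\lambda_\infty$};
\draw (150:2.1)--(150:1.6) .. controls (-.8,.46) and (-.8,.2) ..
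  (-1.59,.2)--(-2.1,.2);
\draw (210:2.1)--(210:1.6) .. controls (-.8,-.46) and (-.8,-.2) ..
  (-1.59,-.2)--(-2.1,-.2);
\node at (-.7,.5){$m$}; \node at (-.7,-.5){$\ell$};
\fill (.15,0) circle (1.3pt) node[above]{$z$};
\end{scope}
\end{tikzpicture}
\caption{Left: the disk $U$. Right: the arcs $m$ and $\ell$ of
Section~\ref{sec:gluing}. The shaded disk is removed.}\label{fig}
\end{figure}

We keep the outline of \cite{Ef}, which is to find a cube of chain complexes in a
nice diagram \cite{SW} and then pass to homology. (Eftekhary credits Szab\'o with
suggesting nice diagrams.) The three laborious steps are replaced as follows.
\begin{enumerate}
\item In \cite{Ef} one starts from the meridian and the longitude, and builds a
special genus four piece into the diagram to make room for the three curves
$\lambda_\bullet$. We start from the three curves, allow two bad regions, and
assemble the meridian and the longitude from them. The bad regions then merge,
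and the required mapping cones are present by construction.
\item The local coefficient computations for the triangle maps, and the separate
treatment of quadrilaterals, give way to the single identity \eqref{eq:index}.
The relation between $\theta$ and $\ff_1$ follows in one line.
\item Independence of $\theta$ and $\tb$ is proved in \cite{Ef} by reducing a
$24\times24$ block matrix, using the symmetries of $\Hb_\bullet$ which made the
correction \cite{Ef-cor} necessary. We use four elementary changes of basis.
\end{enumerate}

The Floer-theoretic results we quote are all used in \cite{Ef} as well. They are
the basic facts on nice diagrams, the index formula, invariance of triangle maps,
and the model computation behind the surgery triangle. Our index argument adapts
those of \cite{LMW,Sar} and of Auroux \cite{Au}, who also redistributes the Euler
measure among corners. The idea of identifying $\theta$ through the vanishing of
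a quadrilateral count is from \cite[Proposition 4.6]{Ef}. Rectangles are cut
along a neck as in \cite[Subsection 5.1]{Ef} and \cite[Chapter 8]{LOT}.

Splices can also be studied with the bordered pairing theorem \cite{LOT,HL} or
with immersed curves \cite{HRW}. To reach Theorem~\ref{thm:main} that way, one
must still express the bordered invariants through the maps in
\eqref{eq:triangles}. We use neither bordered invariants nor any gluing theorem
for them.

\begin{remark}
In \cite{Ef} the maps $\theta$ and $\tb$ are also required to have the same rank
as $\ff_1$. We do not need this. In Figure~2 of the arXiv version of \cite{Ef},
bars are misprinted on the arrows from $\Hb_{0,0}$ to $\Hb_{\infty,1}$ and to
$\Hb_{\infty,\infty}$. Our labels are those of the complex for which the theorem
is proved there: see the proof of \cite[Proposition 5.3]{Ef} and the matrix $d_B$
in Subsection~5.3 of \cite{Ef} and of \cite{Ef-cor}.
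\end{remark}

\section{Cubes of chain complexes}\label{sec:algebra}

\subsection{Systems and their cubes}
Our complexes are finite dimensional and ungraded. A map between summands of
direct sums is extended by zero.

\begin{defn}
A \emph{system} $C$ consists of complexes $C_0,C_1,C_\infty$ and chain maps
\[
f_\infty,\fb_\infty\colon C_0\to C_1,\qquad
f_0,\fb_0\colon C_1\to C_\infty,\qquad
\theta,\tb\colon C_0\to C_\infty
\]
such that $f_0f_\infty=\fb_0\fb_\infty=0$.
\end{defn}

Let $M=C_0\oplus C_1$ be the mapping cone of $\fb_\infty$, and let
$L=C_1\oplus C_\infty$ be that of $f_0$. Define
\[
A=f_\infty+\theta\colon M\to L,\qquad
B=\fb_0+\tb\colon M\to L,\qquad
J=I_{C_1}\colon L\to M .
\]
These are chain maps, and $AJ=JB=0$. For two systems $C^1,C^2$ we thus obtain a
complex $\Q(C^1,C^2)=(M^1\otimes M^2)\oplus(L^1\otimes L^2)$ with differential
\begin{equation}\label{eq:cube}
D=\begin{pmatrix}
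d_{M^1\otimes M^2}&J\otimes J\\
A\otimes B+B\otimes A+BJA\otimes BJA&d_{L^1\otimes L^2}
\end{pmatrix}.
\end{equation}
The construction is symmetric in $C^1$ and $C^2$. Note that $BJA=\fb_0f_\infty$.
Expanding \eqref{eq:cube} shows that $\Q(K_1,K_2)$ is the cube of the two systems
formed by the groups $\Hb^i_\bullet$, with zero differentials.

\subsection{Passing to homology}
Splitting each $C_\bullet$ into its homology and an acyclic complex gives chain
maps $\iota\colon H_*(C_\bullet)\to C_\bullet$ and
$\pi\colon C_\bullet\to H_*(C_\bullet)$, and a homotopy $\eta$, with
\[
\pi\iota=I,\qquad \iota\pi=I+d\eta+\eta d,\qquad \eta\iota=0,\quad\pi\eta=0,
\quad\eta^2=0 .
\]
For such data the perturbation lemma \cite{Gu,Cr} says the following. If
$(d+\delta)^2=0$ and $\eta\delta$ is nilpotent, then
$\sum_{n\ge0}\pi\delta(\eta\delta)^n\iota$ is a differential with the same
homology as $d+\delta$.

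\begin{lem}\label{lem:transfer}
Let $C$ be a system with $\theta=\tb=0$. Let $H(C)$ be the system formed by the
groups $H_*(C_\bullet)$, the four induced maps, and
\[
\theta=\pi f_0\eta f_\infty\iota,\qquad \tb=\pi\fb_0\eta\fb_\infty\iota .
\]
Then $\Q(C,C')$ and $\Q(H(C),C')$ have isomorphic homology for every system $C'$.
\end{lem}

\begin{proof}
Let $d,\iota,\pi,\eta$ act on the summands $C_\bullet$ of the first tensor
factor. Write $D=d+\delta$ and $\delta=\delta_0+\delta_+$. Here $\delta_0$
collects the terms which act on these summands by identity maps, and $\delta_+$
collects those which raise the index in the order $0<1<\infty$. The term
$\delta_0$ commutes with $\eta$, so $\eta\delta_0\eta$, $\eta\delta_0\iota$ and
$\pi\delta_0\eta$ vanish. The index can be raised at most twice. Hence
$\eta\delta$ is nilpotent, and the perturbed differential is
$\pi\delta\iota+\pi\delta_+\eta\delta_+\iota$.

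The first term replaces each map by the induced map in homology. In the second,
$C_1\subset L$ is entered by $f_\infty\otimes B$ and left by $f_0\otimes I$,
while $C_1\subset M$ is entered by $\fb_\infty\otimes I$ and left by
$\fb_0\otimes A$. So the second term is $\theta\otimes B+\tb\otimes A$.
\end{proof}

\begin{lem}\label{lem:gauge}
Let $C$ be a system with zero differentials, and let $s,\bar s\colon C_0\to C_1$
and $t,\bar t\colon C_1\to C_\infty$ be linear maps. Adding $f_0s+tf_\infty$ to
$\theta$ and $\fb_0\bar s+\bar t\,\fb_\infty$ to $\tb$ does not change the
isomorphism type of $\Q(C,C')$.
\end{lem}

\begin{proof}
We add the four terms one at a time, using the following endomorphisms $N$ of
$\Q(C,C')$. The last column is read off from \eqref{eq:cube} and $AJ=JB=0$.
\[
\begin{array}{c|c|c}
N&\text{source and target}&DN+ND\\ \hline
s\otimes B&M\otimes M'\to L\otimes L'&f_0s\otimes B\\
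t\otimes I&L\otimes L'\to L\otimes L'&tf_\infty\otimes B\\
\bar s\otimes I&M\otimes M'\to M\otimes M'&\fb_0\bar s\otimes A\\
\bar t\otimes A&M\otimes M'\to L\otimes L'&\bar t\,\fb_\infty\otimes A
\end{array}
\]
In each case $N^2=NDN=0$. So $I+N$ is an involution which conjugates $D$ to
$D+DN+ND$.
\end{proof}

\section{The two surgery triangles}\label{sec:triangles}

\subsection{The maps and their invariance}
Let $\Theta_{\bullet\star}$ be the top generator for the pair
$(\be_\bullet,\be_\star)$. We write $f_\bullet$ and $\fb_\bullet$ for the chain
maps which count triangles with a vertex at the relevant $\Theta$ and induce the
maps in \eqref{eq:triangles}. At the crossing of the two $\lambda$-curves
involved, three quadrants are marked. For
$f_\infty,\fb_0,f_1,\fb_\infty,f_0,\fb_1$ the free quadrant contains
$S_1,\dots,S_6$, respectively. With the orientation conventions of
\cite{OS-3,Ef}, a triangle with a corner in this quadrant moves a point from the
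curve preceding the sector in \eqref{eq:order} to the curve following it.

Each of these maps involves only two $\lambda$-curves. It is therefore unchanged
when one curve is moved across the crossing of the other two. We use this freedom
to let the sides of the small triangle face the triple of marked points in use.
The relabelling $S_k\mapsto S_{k+3}$ then exchanges the barred and unbarred
settings.

Isotopies, handleslides over $\al$ or $\bh$, and stabilizations, all performed
outside $U$, induce isomorphisms of the groups $\Hb_\bullet$ which commute with
triangle maps \cite[Section 8]{OS-3}, \cite[Section 4]{OS-4}. The isomorphism of
$\Hb_\bullet$ sees the marked points only through the two sides of
$\lambda_\bullet$, so it is the same for both triples. We may thus prove
Theorem~\ref{thm:main} in any convenient weakly admissible diagram.

\subsection{The homotopies}
The points $u,v,w$ lie in a single region of the complement of
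$\be_0\cup\be_1\cup\be_\infty$. So the model computation of Ozsv\'ath and Szab\'o
\cite[Section 4]{OS-br} applies unchanged. For a small Hamiltonian translate
$\be_{0'}$ of $\be_0$, it states that the triangle and quadrilateral counts
satisfy
\[
m_2(\Theta_{01},\Theta_{1\infty})=0,\qquad
m_2(\Theta_{1\infty},\Theta_{\infty0'})=0,\qquad
m_3(\Theta_{01},\Theta_{1\infty},\Theta_{\infty0'})=\Theta_{00'} .
\]
Let $h=m_3(\,\cdot\,,\Theta_{01},\Theta_{1\infty})$ and
$h'=m_3(\,\cdot\,,\Theta_{1\infty},\Theta_{\infty0'})$. Compute $f_1$ using
$\be_{0'}$, whose complex is identified with $C_0$ up to homotopy by
$m_2(\,\cdot\,,\Theta_{00'})$. The associativity relations for polygons then read
\begin{equation}\label{eq:homotopies}
f_0f_\infty=dh+hd,\qquad f_1f_0=dh'+h'd,\qquad f_1h+h'f_\infty\simeq I .
\end{equation}
The same holds for the barred maps. These relations and their cyclic permutations
give the exactness of \eqref{eq:triangles} \cite[Lemma 4.2]{OS-br}.

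\section{A combinatorial model for the triangle maps}\label{sec:model}

\subsection{Diagrams adapted to three slopes}
A Heegaard diagram is \emph{nice} if every unmarked region is a bigon or a
rectangle. A nice diagram is weakly admissible \cite[Corollary 3.2]{LMW}. Its
differential counts the embedded bigons and rectangles which miss the marked
points and are \emph{empty}, that is, contain no coordinate of the generators in
their interior \cite[Theorems 3.3 and 3.4]{SW}.

Let $s_k=S_k\cap\partial U$. The curves $\al,\bh,\lambda_0,\lambda_1,
\lambda_\infty$ cut $\Sigma\setminus U$ into pieces which we call \emph{cells}.

\begin{defn}
The diagram is \emph{adapted} if every cell not adjacent to $s_3$ or $s_6$ is a
bigon or a rectangle, and each of $s_1,s_2,s_4,s_5$ is a side of a rectangular
cell whose opposite side lies on $\al$.
\end{defn}

\begin{lem}\label{lem:adapted}
Every diagram can be made adapted by Heegaard moves outside $U$.
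\end{lem}

\begin{proof}
Ignore $\lambda_1$ and put a basepoint on $s_6$. We apply the Sarkar--Wang
algorithm for surfaces with boundary \cite[Proposition 8.2 and its proof]{LOT} to
$\Sigma\setminus U$. It makes every region other than that of the basepoint a
bigon or a rectangle. Each of the other boundary arcs $s_1\cup s_2$, $s_3$ and
$s_4\cup s_5$ becomes a side of a rectangle whose opposite side is on $\al$.

Now redraw $\lambda_1$ outside $U$ as a small push-off of the path
$\lambda_0\cup s_3\cup\lambda_\infty$. This is achieved by isotopies and
handleslides, because $\lambda_0$ and $\lambda_\infty$ cut the punctured torus
obtained by surgering $\Sigma\setminus U$ along $\bh$ into a disk. The push-off
cuts off a thin band with ends $s_1$ and $s_5$. The $\alpha$-curves divide the
band into rectangles and one cell adjacent to $s_3$. Outside the band the regions
keep their shape, except that the rectangle at $s_3$ becomes a bigon.
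\end{proof}

From now on the diagram is adapted. An unmarked region of
$(\Sigma,\al,\bh\cup\lambda_\bullet)$ is a union of bigon and rectangle cells, so
its Euler measure is non-negative. It has corners, since $\Sigma\setminus\al$ is
connected. Hence these three diagrams are nice, and we identify $C_\bullet$ with
their complexes.

The diagrams of Section~\ref{sec:triangles} are weakly admissible too. Indeed, a
non-negative periodic domain which avoids one triple of marked points vanishes on
$U$, by the relations among its multiplicities at the three crossings. After the
translates are collapsed it is a periodic domain of a nice diagram, hence zero.
So it lies between Hamiltonian translates, has area zero, and vanishes.

\subsection{Corridors and holomorphic polygons}
Let $k\in\{1,2,4,5\}$. Start from the rectangle at $s_k$, cross its opposite
side, and continue in this way for as long as the next cell is a rectangle. This
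row of rectangles never repeats a cell, since it can be retraced uniquely to
$s_k$. It never returns to $\partial U$, since no two of the arcs
$\lambda_\bullet$ are parallel.

A \emph{corridor at $s_k$} is a non-empty initial part of this row. It is an
embedded disk disjoint from $\bh$, bounded by $s_k$, two $\lambda$-segments and an
$\alpha$-edge. Let $p$ and $q$ be the ends of this edge, on the curves preceding
and following $S_k$ in \eqref{eq:order}. Define $c_k$ on generators by replacing
a coordinate $p$ of this kind by the corresponding $q$, and keeping the other
coordinates. On generators without such a coordinate $c_k$ is zero.

We will use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that an immersed quadrilateral in $\Sigma\setminus U$ has
convex corners, has $s_k$ as one side and the opposite side on $\al$, and covers
only rectangular cells. Then it is a corridor.
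\end{itemize}
To see this, walk along the row. Each $\alpha$-edge we reach joins the two
$\lambda$-sides of the quadrilateral. So either it is the fourth side, or the
quadrilateral contains the next cell.

\begin{prop}\label{prop:maps}
We have $f_\infty=c_1$, $\fb_0=c_2$, $\fb_\infty=c_4$ and $f_0=c_5$. The homotopy
$h$ and its barred counterpart are zero.
\end{prop}

\begin{proof}
By symmetry it suffices to treat the unbarred maps. In Figure~\ref{fig} the three
$\lambda$-curves are graphs over the horizontal axis. Likewise, the translates of
$\beta_j$ are graphs in a thin annulus which $\al$ crosses vertically, and any
two of them cross twice. At a crossing of two graphs, call the left and right
quadrants \emph{narrow} and the other two \emph{wide}.

Let $\D\ge0$ be the domain of an $n$-gon counted by $f_\infty$ or $f_0$ (with
$n=3$), or by $h$ (with $n=4$). At each crossing of two graphs, subtract the wide
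multiplicities of $\D$ from the narrow ones. The result is $1$ at the $g(n-2)$
coordinates of the vertices $\Theta$, and $0$ at all other crossings. In the
annuli the sign is positive because the thin bigons start at the top generator.
The crossing $\lambda_0\cap\lambda_\infty$ is not a vertex, and its narrow
quadrants $S_2,S_4$ are marked. So $\D$ vanishes on $S_3$ and on the small
triangle, as well as on $S_2,S_4,S_6$.

Let $\tilde e$ be the Euler measure computed with angle $0$ at narrow corners and
angle $\pi$ at wide ones. For a region $R$ of the whole diagram,
\[
\tilde e(R)=\chi(R)-\tfrac14\#\{\text{corners on }\al\}
-\tfrac12\#\{\text{narrow corners}\}.
\]
By the previous paragraph, the usual Euler measure is
$e(\D)=\tilde e(\D)+g(n-2)/4$. A region lying between graphs has two ends, each a
narrow corner or an $\alpha$-edge, so $\tilde e=0$. This includes the regions of
$S_1$ and $S_5$. Every other region in $\D$ is a bigon or rectangle cell, perhaps
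with extra wide corners, and has $\tilde e=\frac12$ or $0$. Thus
$\tilde e(\D)\ge0$.

In the cylindrical formulation \cite{Li}, the source $F$ of the polygon is a
$g$-fold branched cover of a disk, so $\chi(F)\le g$. The index formula
\cite[Section 10]{Li}, \cite[Theorem 4.1]{Sar} is
$\mu=g-\chi(F)+2e(\D)-g(n-2)/2$. It becomes
\begin{equation}\label{eq:index}
\mu=\big(g-\chi(F)\big)+2\tilde e(\D),
\end{equation}
a sum of two non-negative terms. Since $h$ counts quadrilaterals with $\mu=-1$,
it is zero.

For a triangle $\mu=0$, so both terms vanish. Thus $F$ consists of $g$ triangles,
$\D$ covers no bigon cell, and $e(\D)=g/4=e(F)$. The projection $F\to\Sigma$ is a
branched map with total branching $e(\D)-e(F)$ \cite[Subsection 2.2]{LMW}. Hence
the $g$ triangles are immersed with convex corners, and each begins in a narrow
quadrant. By $(*)$, the one which begins in $U$ is a sector together with a
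corridor. Each of the others runs between two translates of some $\beta_j$ until
it ends on an $\alpha$-edge. It therefore takes a coordinate to the corresponding
point on the other translate.

Conversely, for each non-zero entry of $c_1$ or $c_5$ there is exactly one such
collection of triangles. They are embedded and disjoint, so their union
contributes $1$ by the Riemann mapping theorem.
\end{proof}

\begin{cor}\label{cor:theta}
We have $f_0f_\infty=0$. If $x\in C_0$ is a cycle and $f_\infty x=dy$, then
$f_0y$ is a cycle and $\ff_1[f_0y]=[x]$. The same holds for the barred maps.
\end{cor}

\begin{proof}
Put $h=0$ in \eqref{eq:homotopies}. Then $f_0f_\infty=0$, so $f_0y$ is a cycle,
and $f_1f_0y=dh'y+h'f_\infty x$ is homologous to $x$.
\end{proof}

In particular, an adapted diagram gives a system $C(K)$ with $\theta=\tb=0$.

\section{Splicing the Heegaard diagrams}\label{sec:gluing}

\subsection{Assembling the meridian and the longitude}
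Take an adapted diagram and erase the curves inside $U$. Replace $\lambda_1$ by
two parallel copies, labelled so that the outgoing ends appear in the order
$\lambda_0,\lambda_1',\lambda_1'',\lambda_\infty$. Number these ends $1,2,3,4$.
The incoming ends then appear in the order
$\lambda_0,\lambda_1'',\lambda_1',\lambda_\infty$. Join the first two of them by
a cap in $U$ parallel to $s_4$, and the last two by a cap parallel to $s_5$
(Figure~\ref{fig}, right). This gives two disjoint arcs
\[
m=\lambda_0\cup\lambda_1''\qquad\text{and}\qquad
\ell=\lambda_1'\cup\lambda_\infty .
\]
Oriented from $3$ to $1$, the arc $m$ represents the meridian
$\lambda_1-\lambda_0$. Oriented from $2$ to $4$, the arc $\ell$ represents the
longitude $\lambda_1-\lambda_\infty$.

Remove a smaller disk from $U$, adjacent to the interval $[1,4]$, and call the
resulting surface $\Sigma'$. Since the ends of $m$ and $\ell$ are linked,
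$\Sigma'\setminus(m\cup\ell)$ is connected. Put a basepoint $z$ in what is left
of $U$ outside the caps. The region of $z$ absorbs the cells at $s_3$ and $s_6$,
and the last piece of the strip between $\lambda_1'$ and $\lambda_1''$. The caps
turn the rectangles at $s_4$ and $s_5$ into bigons. So every region without $z$
is a bigon or a rectangle.

Do this for both knots. Glue $\Sigma_1'$ to $\Sigma_2'$ along their boundaries,
matching the point $k$ with the point $5-k$, and call the common circle the
\emph{neck}. The regions of the two basepoints merge, and the other rectangles at
the neck join in pairs. We obtain a nice diagram
\[
\mathcal H=\big(\Sigma_1'\cup\Sigma_2',\ \al^1\cup\al^2,\
\bh{}^1\cup\bh{}^2\cup\{m^1\cup\ell^2,\ \ell^1\cup m^2\},\ z\big).
\]
Without its last two curves, $\mathcal H$ describes the boundary connected sum of
the knot complements. Attaching $2$-handles along these curves, and then a ball,
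identifies the two boundary tori. It matches $m^1$ with $\ell^2$ and $\ell^1$
with $m^2$ as oriented arcs. Hence $\mathcal H$ represents $Y(K_1,K_2)$.

\begin{prop}\label{prop:glue}
There is an isomorphism of complexes $\CF(\mathcal H)\cong\Q(C(K_1),C(K_2))$.
\end{prop}

\begin{proof}
A generator has $g_i$ coordinates in $\Sigma_i'$, of which $g_i-1$ lie on
$\bh{}^i$. The two remaining coordinates lie either on $m^1$ and $m^2$, or on
$\ell^1$ and $\ell^2$. By the definition of $m$ and $\ell$, the underlying vector
space is therefore $(M^1\otimes M^2)\oplus(L^1\otimes L^2)$. Let $P$ be an empty
embedded bigon or rectangle which misses $z$. There are three cases.

\emph{$P$ lies in $\Sigma_i\setminus U_i$.} Its boundary uses at most one of the
arcs $\lambda_0,\lambda_1',\lambda_1'',\lambda_\infty$, namely the one which
carries a coordinate. These are exactly the polygons counted by the differentials
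of the complexes $C^i_\bullet$.

\emph{$P$ contains a capped bigon.} By additivity of the Euler measure, $P$ is a
bigon and its other regions are rectangles. The cap lies on $\partial P$, because
$z$ is behind it. Walking along the row as in $(*)$, we see that $P$ is a capped
corridor at $s_4$ or $s_5$. Every capped corridor is empty, being disjoint from
$\bh{}^i$. By Proposition~\ref{prop:maps}, these bigons contribute $\fb_\infty$
on $M^i$ and $f_0$ on $L^i$. Together with the first case, this gives the
diagonal entries of \eqref{eq:cube}.

\emph{$P$ meets the neck.} The neck misses the $\alpha$-curves and cuts $P$ into
pieces. Each piece contains an $\alpha$-side of $P$, since otherwise it would
contain the connected set $\Sigma_i'\setminus(m^i\cup\ell^i)$ and meet the region
of $z$. So $P$ is a rectangle, cut into two halves by one interval joining its
$\beta$-sides. These sides lie on different curves, so the interval is $[1,2]$,
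$[2,3]$, $[3,4]$ or $[1,4]$. Since $e(P)=0$, all regions of $P$ are rectangles.

By $(*)$, a half based on $[1,2]$ or $[3,4]$ is a corridor at $s_1$ or $s_2$.
These give $A=f_\infty$ and $B=\fb_0$. A half based on $[2,3]$ is an initial part
of the strip. It takes any intersection point on $\lambda_1'$ to its copy on
$\lambda_1''$, which gives $J$. A half based on $[1,4]$ consists of three such
rows side by side, all of the same length, which gives $BJA$. Conversely, any two
halves based on matching intervals form an embedded rectangle. It is empty
because it is disjoint from $\bh{}^1\cup\bh{}^2$. The gluing exchanges $[1,2]$
with $[3,4]$ and preserves the other two intervals. We thus obtain the remaining
terms $A\otimes B$, $B\otimes A$, $J\otimes J$ and $BJA\otimes BJA$ of
\eqref{eq:cube}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Choose adapted diagrams for both knots by Lemma~\ref{lem:adapted}. Apply
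Proposition~\ref{prop:glue}, and then Lemma~\ref{lem:transfer} to each factor in
turn. This proves the formula when, for each knot, $\theta$ and $\tb$ are the
particular maps
\[
\theta_0=\pi f_0\eta f_\infty\iota\qquad\text{and}\qquad
\tb_0=\pi\fb_0\eta\fb_\infty\iota .
\]

These maps satisfy \eqref{eq:theta}. Indeed, let $\xi\in\Ker\ff_\infty$, and put
$x=\iota\xi$ and $y=\eta f_\infty x$. Then $dy=f_\infty x$, and
Corollary~\ref{cor:theta} gives $\ff_1\theta_0\xi=\ff_1[f_0y]=\xi$. The barred
case is the same.

Let $\theta$ be any other map satisfying \eqref{eq:theta}. Then
$\theta+\theta_0$ takes $\Ker\ff_\infty$ into
$\Ker\ff_1=\operatorname{Im}\ff_0$. Choose $s\colon\Hb_0\to\Hb_1$ so that
$\theta+\theta_0+\ff_0s$ vanishes on $\Ker\ff_\infty$. This map then factors
through $\ff_\infty$, so $\theta=\theta_0+\ff_0s+t\ff_\infty$ for some $t$.
Likewise $\tb=\tb_0+\ffb_0\bar s+\bar t\,\ffb_\infty$. Lemma~\ref{lem:gauge},
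applied to each factor, completes the proof.\qed

\end{document}
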